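\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sp}{\mathcal{S}^{N-1}}
\newcommand{\X}{\mathbb{X}_\mu}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\bf\large Nonhomogeneous Hardy--Leray equations\\[2mm] by spherical means}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Chen, Quaas and Zhou on existence, isolated
singularities and nonexistence for $-\Delta u+\mu|x|^{-2}u=f$ in a punctured domain.
It rests on one identity and one inequality for spherical means, treats all
$\mu\ge-(N-2)^2/4$ together, and uses no kernel estimates. We also settle the uniqueness
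clause of that theorem. It holds as stated for $\mu\le0$. For $\mu>0$ it is false as stated,
and we prove it in a sharp corrected form.
\end{abstract}

\noindent{\small{\bf Keywords}: Hardy--Leray potential, Spherical mean, Isolated singularity,
Uniqueness.}\vspace{1mm}

\noindent{\small{\bf MSC2010}: 35B40, 35J75, 35A02.}

\section{Introduction}

In all that follows, $\Omega\subset\R^N$, $N\ge2$, is a bounded $C^2$ domain with $0\in\Omega$,
$\Omega^*=\Omega\setminus\{0\}$, and
$$
\cL_\mu=-\Delta+\frac{\mu}{|x|^2},\qquad \mu\ge\mu_0:=-\frac{(N-2)^2}{4}.
$$
Put $a=\sqrt{\mu-\mu_0}$ and $\tau_\pm=-\frac{N-2}2\pm a$. The radial solutions of $\cL_\mu u=0$
are spanned by
$$
\Gamma_\mu(x)=|x|^{\tau_+}\qquad\text{and}\qquad
\Phi_\mu(x)=\begin{cases}|x|^{\tau_-}&\text{if }\mu>\mu_0,\\
-|x|^{\tau_-}\ln|x|&\text{if }\mu=\mu_0.\end{cases}
$$
We study classical solutions $u\in C^2(\Omega^*)\cap C(\overline\Omega\setminus\{0\})$ of
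\begin{equation}\label{P}
\cL_\mu u=f\quad\text{in }\Omega^*,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}

For $\mu=0$, Brezis and Lions \cite{BL} described the singularity of a nonnegative solution by
a Dirac mass. For $\mu_0\le\mu<0$, solutions in the ordinary sense of distributions were studied
in \cite{BDT,D}. Chen, Quaas and Zhou \cite{CQZ} found a formulation which detects the
singularity for every $\mu\ge\mu_0$. Let
$$
d\mu=\Gamma_\mu\,dx,\qquad \cL_\mu^*=-\Delta-\frac{2\tau_+}{|x|^2}\,x\cdot\nabla,\qquad
c_\mu=\begin{cases}2a\,|\Sp|&\text{if }\mu>\mu_0,\\ |\Sp|&\text{if }\mu=\mu_0,\end{cases}
$$
and let $C^{1,1}_0(\Omega)$ consist of the functions in $C^{1,1}(\overline\Omega)$ that vanish on
$\partial\Omega$. Given $k\in\R$, a {\it weak solution} of
\begin{equation}\label{Pk}
\cL_\mu u=f+c_\mu k\delta_0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega
\end{equation}
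is a function $u\in L^1(\Omega,d\mu)$ such that, for all $\xi\in C^{1,1}_0(\Omega)$,
\begin{equation}\label{W}
\int_\Omega u\,\cL_\mu^*\xi\,d\mu=\int_\Omega f\xi\,d\mu+c_\mu k\,\xi(0),
\end{equation}
the integrals being Lebesgue integrals. Our purpose is to give an elementary proof of their main
result, \cite[Theorem 1.3]{CQZ}. We state it first without its uniqueness clause.

\begin{theorem}\label{T1}
Let $f\in C^\gamma_{loc}(\overline\Omega\setminus\{0\})$, where $0<\gamma<1$.

$(i)$ If $f\in L^1(\Omega,d\mu)$, then for each $k\in\R$ there is a weak solution $u_k$ of
\eqref{Pk} which solves \eqref{P} classically. If in addition
\begin{equation}\label{small}
f(x)|x|^{2-\tau_-}\to0\quad\text{as }x\to0,
\end{equation}
then $u_k(x)/\Phi_\mu(x)\to k$ as $x\to0$.

$(ii)$ If $f\in L^1(\Omega,d\mu)$, then every nonnegative solution of \eqref{P} solves
\eqref{Pk} weakly, with some $k\ge0$.

$(iii)$ If $f\ge0$ and $\int_\Omega f\,d\mu=+\infty$, then no solution of \eqref{P} is
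nonnegative.
\end{theorem}

In \cite{CQZ} it is also asserted that $u_k$ is the only weak solution. {\it For $\mu>0$ this is
false}, so we prove it where it is true and correct it elsewhere. The relevant exponent is
$$
\sigma=\sqrt{a^2+N-1}-a>0 .
$$
Since $\sigma(\sigma+2a)=N-1$, we have $\sigma<1$ exactly when $\mu>0$. The proof of
\cite[Proposition 2.1]{CQZ} takes solutions of $\cL_\mu^*\xi=\zeta$ as test functions. These may
behave like $|x|^{\sigma-1}x_1$ at the origin, and then they are not even Lipschitz if $\mu>0$.
Such behavior is allowed in the larger test space later used by Chen and V\'eron \cite{CV},
$$
\X=\big\{\xi\in C(\overline\Omega)\cap C^1(\overline\Omega\setminus\{0\}):\
\xi=0\text{ on }\partial\Omega,\ \ |x|\cL_\mu^*\xi\in L^\infty(\Omega^*)\big\}.
$$

\begin{theorem}\label{T2}
Let $f\in C^\gamma_{loc}(\overline\Omega\setminus\{0\})\cap L^1(\Omega,d\mu)$ and $k\in\R$. The
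solution $u_k$ constructed for Theorem \ref{T1} has the following properties.

$(i)$ If $\mu_0\le\mu\le0$, it is the only weak solution of \eqref{Pk}.

$(ii)$ If $\mu>0$, it is the only weak solution in $L^1(\Omega,|x|^{\sigma-2}d\mu)$. It is also
the only function in $L^1(\Omega,d\mu)$ that satisfies \eqref{W} for all $\xi\in\X$.

$(iii)$ If $\mu>0$, there are infinitely many other weak solutions which belong to
$L^1(\Omega,|x|^{s-2}d\mu)$ for every $s>\sigma$.
\end{theorem}

The proof in \cite{CQZ} passes through a limit $\mu\downarrow\mu_0$, a Kato inequality, an
approximation of the fundamental solution, upper and lower Green kernel bounds deduced from heat
kernel estimates such as those of \cite{FMT}, and Schwartz's theorem on distributions supported
at a point. The treatment of measure data in \cite{CV} builds on \cite{CQZ}. Other operators are
considered in \cite{CW,CZ}; in \cite{CW}, the fractional analogue of the uniqueness question is
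left open for $\mu\ne0$.

We need none of these tools, nor Hardy's inequality. The flux identity \eqref{flux} and
l'H\^opital's rule give part $(iii)$ of Theorem \ref{T1} at once, and part $(ii)$ after one
cut-off. The inequality \eqref{mean}, which takes one integration by parts, gives both the
existence and the asymptotics in part $(i)$. Elliptic theory enters only through textbook facts,
applied away from the origin.

Several ingredients are borrowed. Division by $\Gamma_\mu$ is the usual ground state
substitution; see \cite{BDT,BV,CQZ}. Averaging over spheres comes from \cite{BL}, and is used in
\cite[Proposition 4.2]{CQZ} for a preliminary upper bound. The exhaustion of $\Omega^*$ and the
truncation of $\Phi_\mu$ by a cut-off also appear in \cite{CQZ}. Inequality \eqref{mean} is a
weighted version of Newton's formula for the spherical mean of a potential, and the example in
Theorem \ref{T2}$(iii)$ is of the same type as Serrin's \cite{S}. The simplification lies in
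seeing that spherical means can replace all pointwise information on the Green kernel.

Section 2 fixes notation and lists the classical facts we use. Section 3 contains the flux
identity and the distributional identities. Theorem \ref{T1} is proved in Section 4 and
Theorem \ref{T2} in Section 5.

\section{Preliminary}

\subsection{The weighted operator}

Write $B_r=B_r(0)$ and $D_r=\Omega\setminus\overline{B_r}$. Fix $r_0,R>0$ with
$\overline{B_{2r_0}}\subset\Omega$ and $\overline\Omega\subset B_R$. Fix a smooth radial function
$\chi$ equal to $1$ in $B_1$ and to $0$ outside $B_2$, and set $\eta_\eps=\chi(\cdot/\eps)$ and
$\eta=\eta_{r_0}$. The mean of a function $z$ over $\partial B_r$ is denoted by $\bar z(r)$.

Put
$$
v=u/\Gamma_\mu,\qquad g=f/\Gamma_\mu,\qquad dm=\Gamma_\mu^2\,dx=r^{1+2a}\,dr\,d\theta,
$$
where $x=r\theta$, and abbreviate $\cL^*_\mu$ to $A$. Then $\cL_\mu(\Gamma_\mu v)=\Gamma_\mu Av$
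and
\begin{equation}\label{A}
A=-\Gamma_\mu^{-2}\,{\rm div}(\Gamma_\mu^2\nabla\,\cdot\,)
=-\partial_r^2-\frac{1+2a}{r}\,\partial_r-\frac1{r^2}\Delta_{\Sp}.
\end{equation}
Moreover $\int_\Omega|f|\,d\mu=\int_\Omega|g|\,dm$, and \eqref{P} and \eqref{W} become
\begin{gather}
Av=g\quad\text{in }\Omega^*,\qquad v=0\quad\text{on }\partial\Omega,\label{Pv}\\
\int_\Omega vA\xi\,dm=\int_\Omega g\xi\,dm+c_\mu k\,\xi(0).\label{Wv}
\end{gather}

Let $\phi(r)=r^{-2a}$ if $a>0$ and $\phi(r)=\ln(R/r)$ if $a=0$. We also write $\phi$ for
$\phi(|x|)$. This function is positive on $\overline\Omega\setminus\{0\}$, and as $x\to0$ we have
$\phi\to\infty$ and $\Gamma_\mu\phi/\Phi_\mu\to1$. In both cases
\begin{equation}\label{phi}
A\phi=0,\qquad |\Sp|\,r^{1+2a}\phi'(r)=-c_\mu .
\end{equation}
Since $r^{s-1+2a}\phi(r)$ is integrable at $0$ for $s>0$, any
$v\in C(\overline\Omega\setminus\{0\})$ satisfies
\begin{equation}\label{int}
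\overline{|v|}=O(\phi)\ \text{ as }r\to0\quad\Longrightarrow\quad
v\in L^1(\Omega,|x|^{s-2}dm)\ \text{ for all }s>0.
\end{equation}

\subsection{Classical facts away from the origin}

Let $p>N$, $0<r\le r_0$ and $D=D_r$. On $\overline D$ the operator $A$ is uniformly elliptic, has
smooth coefficients and has no term of order zero. We use Weyl's lemma (distributional solutions
of $Az=0$ are smooth) and the following results from \cite{GT}.

\begin{itemize}
\item[(E1)] {\it Maximum principle} (Theorem 9.1). If
$z\in W^{2,p}_{loc}(D)\cap C(\overline D)$, $Az\ge0$ in $D$ and $z\ge0$ on $\partial D$, then
$z\ge0$.

\item[(E2)] {\it Solvability} (Theorems 9.15 and 9.19). For $h\in C^\gamma(\overline D)$ there is
$z\in C^2(D)\cap W^{2,p}(D)\subset C^1(\overline D)$ with $Az=h$ in $D$ and $z=0$ on $\partial D$.

\item[(E3)] {\it Interior estimate} (Theorems 9.20 and 9.11). If $z\in C^1$ and $Az$ is bounded
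in the annulus $\{r/2<|x|<2r\}$, then
$$
\max_{\partial B_r}\big(|z|+r|\nabla z|\big)\le
C\Big(\frac1r\int_{r/2}^{2r}\overline{|z|}(s)\,ds+r^2\sup_{r/2<|x|<2r}|Az|\Big).
$$
Here $C=C(N,\mu)$, because a dilation reduces the estimate to $r=1$.
\end{itemize}

From now on $g\in C^\gamma_{loc}(\overline\Omega\setminus\{0\})$. If $v$ is a classical solution
of \eqref{Pv}, then by (E1) the function $(1-\eta)v$ coincides in $D_{r_0}$ with a solution given
by (E2). So $v$ is $C^1$ up to $\partial\Omega$, and Green's formula applies to it in every $D_r$.

\section{Distributional identities}

\subsection{The flux}

For a classical solution $v$ of \eqref{Pv} and $0<r\le r_0$, let
$F(r)=-\int_{\partial B_r}\Gamma_\mu^2\,\partial_rv\,d\omega$.

\begin{lemma}\label{Lflux}
If $g\in L^1(\Omega,dm)$, there is $k\in\R$ such that $F(r)\to c_\mu k$ and
$\bar v(r)/\phi(r)\to k$ as $r\to0$. If $g\ge0$ and $\int_\Omega g\,dm=+\infty$, then
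$\bar v(r)/\phi(r)\to-\infty$.
\end{lemma}

\noindent{\bf Proof.} We have $F(r)=-|\Sp|\,r^{1+2a}\bar v'(r)$. By \eqref{phi} and the divergence
theorem,
\begin{equation}\label{flux}
c_\mu\frac{\bar v'(r)}{\phi'(r)}=F(r)=F(r_0)-\int_{B_{r_0}\setminus B_r}g\,dm .
\end{equation}
The right side has a finite limit in the first case and tends to $-\infty$ in the second. As
$\phi\to\infty$, l'H\^opital's rule applies.\hfill$\Box$

\subsection{The Dirac mass}

\begin{lemma}\label{Lid}
Let $g\in L^1(\Omega,dm)$, and let $v\in L^1(\Omega,|x|^{-1}dm)$ be a classical solution of
\eqref{Pv}. Then \eqref{Wv} holds for all $\xi\in C_0^{1,1}(\Omega)$, with
$k=\lim_{r\to0}\bar v(r)/\phi(r)$.
\end{lemma}

\noindent{\bf Proof.} For $\eps<r_0$, the function $\xi_\eps=\xi-\eta_\eps\,(\xi-\xi(0))$ equals
$\xi(0)$ in $B_\eps$. For $r<\eps$, Green's formula therefore gives
$\int_{D_r}(vA\xi_\eps-g\xi_\eps)\,dm=\xi(0)F(r)$. Letting $r\to0$, we obtain
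\begin{equation}\label{eps}
\int_\Omega(vA\xi_\eps-g\xi_\eps)\,dm=c_\mu k\,\xi(0).
\end{equation}
The difference $\xi-\xi_\eps$ vanishes outside $B_{2\eps}$. Since $|\xi-\xi(0)|\le C|x|$, it
satisfies $|\xi-\xi_\eps|\le C\eps$ and $|A(\xi-\xi_\eps)|\le C|x|^{-1}$, with $C$ independent of
$\eps$. Now let $\eps\to0$ by dominated convergence.\hfill$\Box$

\begin{remark}\rm
The identities for fundamental solutions, \cite[Theorems 1.1 and 1.2]{CQZ}, are the case $g=0$,
$k=1$. Indeed, \eqref{int} applies whenever $u/\Phi_\mu\to1$, and the boundary condition on $v$
is not needed if $\xi$ has compact support in $\Omega$.
\end{remark}

\section{Nonhomogeneous problem}

\subsection{A solution with small spherical means}

\begin{lemma}\label{Lex}
If $g\in L^1(\Omega,dm)$, then \eqref{Pv} has a classical solution $w$ such that
\begin{equation}\label{mean}
c_\mu\overline{|w|}(r)\le\int_\Omega|g|\min\{\phi,\phi(r)\}\,dm,\qquad 0<r\le 2r_0 .
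\end{equation}
In particular, $\overline{|w|}=o(\phi)$ as $r\to0$.
\end{lemma}

\noindent{\bf Proof.} Treating $g_+$ and $g_-$ separately, we may assume that $g\ge0$. For large
$n$, let $w_n$ be given by (E2) in $D=D_{1/n}$ with $h=g$, and extend it by zero to a Lipschitz
function on $\R^N$. By (E1), $0\le w_n\le w_{n+1}$. In particular, the outer normal derivative of
$w_n$ on $\partial D$ is nonpositive. Multiply the equation by $\psi=\min\{\phi,\phi(r)\}>0$ and
integrate by parts. In view of \eqref{phi},
\begin{equation}\label{meann}
\int_\Omega g\psi\,dm\ \ge\ \int_D\nabla w_n\cdot\nabla\psi\,dm
=-c_\mu\int_r^R\bar w_n'(s)\,ds=c_\mu\bar w_n(r).
\end{equation}
By monotone convergence, $w=\lim w_n$ satisfies \eqref{mean}, and $w_n\to w$ in
$L^1(B_{2r}\setminus B_{r/2})$ for each $r\le r_0$.

For $n>\ell$ we have $A(w_n-w_\ell)=0$ in $D_{1/\ell}$. So the convergence is uniform on
$\partial B_r$ by (E3), and then on $\overline{D_r}$ by (E1). By Weyl's lemma, $w-w_\ell$ is a
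smooth solution of $Az=0$ in $D_{1/\ell}$. Hence $w$ is a classical solution of \eqref{Pv}.

Finally, $c_\mu\overline{|w|}(r)/\phi(r)\le\int_\Omega|g|\min\{\phi/\phi(r),1\}\,dm\to0$ by
dominated convergence.\hfill$\Box$

\subsection{Existence, classification and nonexistence}

\noindent{\bf Proof of Theorem \ref{T1}.} $(i)$ Since $A(\eta\phi)\in C_c^\infty(\Omega^*)$,
Lemma \ref{Lex} applies to the datum $g-kA(\eta\phi)$. Let $w$ be the resulting solution and put
$$
v_k=k\eta\phi+w,\qquad u_k=\Gamma_\mu v_k .
$$
Then $v_k$ is a classical solution of \eqref{Pv}, with $\overline{|v_k|}=O(\phi)$ and
$\bar v_k/\phi\to k$. By \eqref{int} and Lemma \ref{Lid}, $u_k$ is a weak solution of \eqref{Pk}.

Condition \eqref{small} says that $|x|^{2+2a}g\to0$, so it implies $|x|^2g=o(\phi)$. Near the
origin we have $Aw=g$, $\overline{|w|}=o(\phi)$ and $\phi(r/2)\le C\phi(r)$. Thus (E3) gives
$\max_{\partial B_r}|w|=o(\phi(r))$, that is, $u_k/\Phi_\mu\to k$.

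$(ii)$ As $v\ge0$, Lemma \ref{Lflux} gives $\overline{|v|}/\phi=\bar v/\phi\to k$ with
$0\le k<\infty$. Apply \eqref{int} and Lemma \ref{Lid}.

$(iii)$ By Lemma \ref{Lflux}, every solution has $\bar v(r)<0$ for small $r$.\hfill$\Box$

\section{Uniqueness and nonuniqueness}

\subsection{Uniqueness}

We start with a standard fact which does not involve the origin. For a smooth boundary it is
immediate from Schauder theory. We include a proof because $\partial\Omega$ is only $C^2$.

\begin{lemma}\label{Lb}
Let $D=D_r$ with $r\le r_0$, and let $z\in L^1(D)$. If $\int_DzA\xi\,dm=0$ for all
$\xi\in C^2(\overline D)$ vanishing on $\partial D$, then $z=0$.
\end{lemma}

\noindent{\bf Proof.} Take a $C^2$ change of variables which maps $\overline D$ onto the closure
of a smooth domain.\footnote{Let $\rho$ be a $C^2$ defining function of $D$, $\tilde\rho$ a close
mollification of it, and $V$ a smooth field transversal to $\partial D$. Near $\partial D$, the
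implicit function theorem gives $t\in C^2$, small in $C^1$, with
$\tilde\rho(x+t(x)V(x))=\rho(x)$. Cut $t$ off away from $\partial D$ and use
$x\mapsto x+t(x)V(x)$.}
In the new variables $A=-a_{ij}\partial_{ij}+b\cdot\nabla$, with $a_{ij}\in C^1$ and $b$
continuous. Let $h\in C_c^1(D)$. Replace $b$ by smooth fields $b_n$ converging to $b$ uniformly,
and let $\xi_n$ solve the resulting equation with right side $h$ and zero boundary values. Each
$\xi_n$ is $C^2$ up to the boundary \cite[Theorem 6.14]{GT}. The sequence is bounded in $W^{2,p}$
\cite[Theorems 3.7 and 9.13]{GT}, hence in $C^1$. So $A\xi_n=h+(b-b_n)\cdot\nabla\xi_n\to h$
uniformly, and $\int_Dzh\,dm=0$.\hfill$\Box$\medskip

\noindent{\bf Proof of Theorem \ref{T2} $(i)$ and $(ii)$.}
{\it Step 1: for $\mu>0$, $u_k$ lies in both classes of $(ii)$.} The integrability follows from
\eqref{int}. If $\xi\in\X$, then (E3) applied to $\xi-\xi(0)$ gives
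$|\xi-\xi(0)|+|x||\nabla\xi|\to0$ as $x\to0$. Identity \eqref{eps} holds for $v_k$ as before, and
now
$$
|A(\xi-\xi_\eps)|\le C|x|^{-1}+o(\eps^{-2})\quad\text{in }B_{2\eps}.
$$
Since $a>0$, we have $\int_{B_{2\eps}}|v_k|\,dm=O(\eps^2)$, so we can again let $\eps\to0$.

\smallskip
Now let $\Gamma_\mu v$ be the difference of two solutions in one of the classes of $(i)$ or
$(ii)$. Then $\int_\Omega vA\xi\,dm=0$ for all admissible $\xi$. By Weyl's lemma, $v$ is smooth
and $Av=0$ in $\Omega^*$.

\smallskip
{\it Step 2: $v$ vanishes continuously on $\partial\Omega$.} Let $D=D_{r_0/2}$ and
$h=-A(\eta v)\in C_c^\infty(D)$, and let $z$ be given by (E2). If $\xi\in C^2(\overline D)$
vanishes on $\partial D$, then $\tilde\xi=(1-\eta_{r_0/2})\xi$, extended by zero, is admissible
and equals $\xi$ outside $B_{r_0}$. Hence
$$
\int_D(1-\eta)vA\xi\,dm=-\int_\Omega\eta vA\tilde\xi\,dm=\int_Dh\xi\,dm=\int_DzA\xi\,dm .
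$$
Lemma \ref{Lb} gives $(1-\eta)v=z$.

\smallskip
{\it Step 3: $v$ has no singular modes.} Let $(Y_j)_{j\ge0}$ be an orthonormal basis of spherical
harmonics, with eigenvalues $0=\lambda_0<N-1=\lambda_1\le\lambda_2\le\cdots$. Put
$\sigma_j=\sqrt{a^2+\lambda_j}-a$, so that $\sigma_0=0$ and $\sigma_j\ge\sigma$ for $j\ge1$.
By \eqref{A}, for $0<r\le2r_0$,
$$
y_j(r):=\int_{\Sp}v(r\theta)Y_j(\theta)\,d\theta=\alpha_jr^{\sigma_j}+\beta_j\phi_j(r),
$$
where $\phi_0=\phi$ and $\phi_j=r^{-2a-\sigma_j}$ for $j\ge1$. We claim that all $\beta_j$ vanish.

The function $\xi_j=\eta\,r^{\sigma_j}Y_j$ satisfies $A\xi_j=0$ for $0<r<r_0$. If it is
admissible, Green's formula in $D_r$ gives
$$
0=\int_\Omega vA\xi_j\,dm=r^{1+2a}\big(y_j\,(r^{\sigma_j})'-y_j'\,r^{\sigma_j}\big),
$$
and this Wronskian is a nonzero multiple of $\beta_j$. This covers $j=0$ in every case. It covers
all $j$ if the test space is $\X$, and also if $\mu=0$, when $r^{\sigma_j}Y_j$ is a polynomial.

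In the remaining cases $v\in L^1(\Omega,|x|^{\sigma-2}dm)$. For $\mu>0$ this is assumed. For
$\mu<0$ we have $A(\eta x_i)=-2\tau_+x_i/|x|^2$ near $0$, with $\tau_+\ne0$. The existence of the
integrals $\int_\Omega vA(\eta x_i)\,dm$ then gives $v\in L^1(\Omega,|x|^{-1}dm)$, which suffices
because $\sigma>1$. Consequently $\int_0^{r_0}|y_j|\,r^{\sigma-1+2a}\,dr<\infty$. For $j\ge1$ the
function $r^{\sigma-\sigma_j-1}$ is not integrable at $0$, so $\beta_j=0$.

\smallskip
{\it Step 4: $v=0$.} Each $|y_j|$ is now nondecreasing in $r$. By Parseval's identity,
$\overline{v^2}$ is bounded as $r\to0$, so $v$ is bounded near $0$ by (E3). Given $\eps>0$, we
thus have $|v|\le\eps\phi$ on $\partial D_r$ for all small $r$. By (E1) this holds throughout
$\Omega^*$. Let $\eps\to0$.\hfill$\Box$

\begin{remark}\rm
A nonnegative solution $u$ in Theorem \ref{T1}$(ii)$ belongs to $L^1(\Omega,|x|^{\sigma-2}d\mu)$
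by \eqref{int}. Hence $u=u_k$, for every $\mu\ge\mu_0$. The classification of nonnegative
solutions is therefore not affected by the example below.
\end{remark}

\subsection{Nonuniqueness for $\mu>0$}

\noindent{\bf Proof of Theorem \ref{T2} $(iii)$.} By \eqref{A}, the function
$Z=|x|^{-2a-\sigma-1}x_1$ satisfies $AZ=0$. Let $w$ be given by Lemma \ref{Lex} for the datum
$-A(\eta Z)\in C_c^\infty(\Omega^*)$, and put $v=\eta Z+w$. Then $v$ is a classical solution of
\eqref{Pv} with $g=0$. It is not zero, because $\overline{|Z|}/\phi\to\infty$ while
$\overline{|w|}/\phi\to0$.

For $s>\sigma$ we have
$$
\int_{B_{r_0}}|Z|\,|x|^{s-2}\,dm=C\int_0^{r_0}r^{s-\sigma-1}\,dr<\infty,
$$
so $v\in L^1(\Omega,|x|^{s-2}dm)$, by \eqref{int} for $w$. Since $\mu>0$, we have $\sigma<1$ and
may take $s=1$. As $Z$ is odd, $\bar v=\bar w=o(\phi)$. Lemma \ref{Lid} now gives
$\int_\Omega vA\xi\,dm=0$ for all $\xi\in C^{1,1}_0(\Omega)$. Thus $u_k+t\,\Gamma_\mu v$ is a weak
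solution of \eqref{Pk} for every $t\in\R$.\hfill$\Box$

\begin{remark}\rm
For a concrete case, take $N=2$, $\mu=9/16$ and $\Omega=B_1$, so that $a=3/4$ and $\sigma=1/2$.
Then $u=(|x|^{-5/4}-|x|^{5/4})\,x_1/|x|$ is a nonzero weak solution of \eqref{Pk} with $f=0$ and
$k=0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDT} H. Brezis, L. Dupaigne and A. Tesei, On a semilinear elliptic equation with
inverse-square potential, {\it Selecta Math.} 11 (2005), 1--7.

\bibitem{BL} H. Brezis and P.-L. Lions, A note on isolated singularities for linear elliptic
equations, {\it Adv. in Math. Suppl. Stud.} 7A (1981), 263--266.

\bibitem{BV} H. Brezis and J. L. V\'azquez, Blow-up solutions of some nonlinear elliptic
problems, {\it Rev. Mat. Univ. Complut. Madrid} 10 (1997), 443--469.

\bibitem{CQZ} H. Chen, A. Quaas and F. Zhou, On nonhomogeneous elliptic equations with the
Hardy-Leray potentials, arXiv:1705.08047. (Statements and numbering refer to the arXiv text.)

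\bibitem{CV} H. Chen and L. V\'eron, Weak solutions of semilinear elliptic equations with
Leray-Hardy potential and measure data, arXiv:1902.04806.

\bibitem{CW} H. Chen and T. Weth, The Poisson problem for the fractional Hardy operator:
Distributional identities and singular solutions, arXiv:2009.10957.

\bibitem{CZ} H. Chen and Y. Zheng, Qualitative properties for elliptic problems with CKN
operators, arXiv:2206.04247.

\bibitem{D} L. Dupaigne, A nonlinear elliptic PDE with the inverse square potential,
{\it J. Anal. Math.} 86 (2002), 359--398.

\bibitem{FMT} S. Filippas, L. Moschini and A. Tertikas, Sharp two-sided heat kernel estimates for
critical Schr\"odinger operators on bounded domains, {\it Comm. Math. Phys.} 273 (2007), 237--281.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of
Second Order}, 2nd ed., Springer, 1983.

\bibitem{S} J. Serrin, Pathological solutions of elliptic differential equations,
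{\it Ann. Scuola Norm. Sup. Pisa} 18 (1964), 385--387.

\end{thebibliography}

\end{document}
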